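\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{The Bishop--Phelps theorem on Fr\'echet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klee asked in 1963 whether bounded closed convex subsets of complete locally convex spaces have support points. This is so in Banach spaces and in reflexive spaces, while Peck found counterexamples in products of non-reflexive Banach spaces. We settle the question for every Fr\'echet space $E$. The Bishop--Phelps theorem holds for the bounded closed convex subsets of $E$ if and only if the quotient $E''/E$ has a continuous norm. When it has none, every bounded convex set can be approximated by bounded closed convex sets without any proper support point. The characterization extends to all metrizable locally convex spaces, and we make it explicit for quojections, K\"othe spaces and some spaces of differentiable functions. In particular, Klee's question has a negative answer in some K\"othe spaces with a continuous norm.
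\end{abstract}
\maketitle

\section*{Introduction}

All vector spaces are real and all locally convex spaces are Hausdorff. The dual $E'$ and the bidual $E''$ of a locally convex space $E$ carry their strong topologies, and $\omega$ stands for the product $\R^{\N}$.

Let $C$ be a closed convex subset of $E$. A point $x\in C$ is a support point of $C$ if some non-zero $f\in E'$ attains its supremum on $C$ at $x$. It is a proper support point if $f$ can be chosen non-constant on $C$. The two notions agree unless $C$ lies in a closed hyperplane, in which case all points of $C$ are support points for a trivial reason.

Bishop and Phelps \cite{BP} proved that, in a Banach space, the support points of $C$ are dense in its boundary and that, for bounded non-empty $C$, the functionals attaining their supremum on $C$ are dense in the dual. They asked what remains true in complete locally convex spaces. Klee \cite{Klee} found a non-empty closed convex subset of $\omega$ without support points. Since every non-normable Fr\'echet space has $\omega$ as a quotient \cite{Eidelheit}, this example pulls back to all such spaces. Klee's set is unbounded, and he raised the question whether bounded closed convex sets must have support points. The answer is positive in reflexive spaces, by weak compactness. Peck \cite{Peck1,Peck2} showed that it is negative in every product of a sequence of non-reflexive Banach spaces. In another direction, after work of Borwein and Tingley \cite{BT}, Fonf \cite{Fonf} obtained a bounded closed convex set without support points in every incomplete separable normed space.

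These results leave open the problem of determining the Fr\'echet spaces in which Klee's question has a positive answer. For instance, Peck's theorem gives no information on a non-normable, non-reflexive Fr\'echet space with a continuous norm, as such a space contains no infinite product. To our knowledge, no characterization has been available.

It turns out that the answer does depend on the existence of a continuous norm, but on the space $E''/E$ rather than on $E$. If $E''/E$ has a continuous norm, then a single seminorm of $E$ detects all failures of weak compactness, and the Bishop--Phelps theorem holds for bounded sets. If it has none, then each seminorm misses some failure of weak compactness, and we combine these failures to build bounded sets without proper support points. Note that $E''/E$ is a Banach space if $E$ is one, is trivial if $E$ is reflexive, and is an infinite product in Peck's examples.

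In Section~\ref{sec:positive}, we translate the condition on $E''/E$ into a property of bounded sequences in $E$, and we derive the positive half of the result from the Banach space theorem.

Section~\ref{sec:negative} contains the main construction (Theorem~\ref{thm:construction}), which requires no separability. We also treat incomplete metrizable spaces, and we arrive at a characterization valid for every metrizable locally convex space (Theorem~\ref{thm:main}). It contains the theorems of Peck and Fonf, and it identifies the spaces on which every lower semicontinuous convex function with bounded domain has a subgradient.

In Section~\ref{sec:examples}, we decide Klee's question for quojections (Section~\ref{sec:quo}), for K\"othe sequence spaces (Section~\ref{sec:kothe}) and for some spaces of differentiable functions (Section~\ref{sec:functions}). For example, the answer is positive in $C^{\infty}(\R)\cap L^1(\R)$ and negative in $C^{m}(\R)\cap L^1(\R)$ for every finite $m$.

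\section{A criterion for having support points}\label{sec:positive}

Let $E$ be a metrizable locally convex space and $p$ a continuous seminorm on $E$. We write $E_p$ for the completion of the normed space $(E/\ker p,p)$ and $\pi_p:E\to E_p$ for the canonical map. The dual of $E_p$ is identified with the space of those $f\in E'$ for which
\[p^*(f):=\sup\{|f(x)|:p(x)\le 1\}<\infty.\]
For a non-empty bounded set $A\subset E$ and $f\in E'$, we put $p(A)=\sup_{x\in A}p(x)$ and $\sigma_A(f)=\sup_{x\in A}f(x)$.

We will use the following classical form of the theorems of Eberlein, \v{S}mulian and Grothendieck (see \cite{Grothendieck} and \cite[\S 24]{Kothe}).

\begin{theorem}\label{thm:weak}
For a bounded subset $A$ of a Fr\'echet space $E$, the following are equivalent:
\begin{enumerate}[\upshape (1)]
\item $A$ is relatively weakly compact;
\item every sequence in $A$ has a subsequence converging weakly in $E$;
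\item for every sequence $(x_n)$ in $A$ and every equicontinuous sequence $(g_m)$ in $E'$, the iterated limits $\lim_m\lim_n g_m(x_n)$ and $\lim_n\lim_m g_m(x_n)$ are equal whenever both exist.
\end{enumerate}
\end{theorem}

The next definition is modelled on the tauberian operators of Kalton and Wilansky~\cite{KW}. These are the operators $T:X\to Y$ between Banach spaces such that $T''(X''\setminus X)\subset Y''\setminus Y$.

\begin{definition}
A continuous seminorm $p$ on a metrizable locally convex space $E$ is \emph{tauberian} if every bounded sequence in $E$ which is Cauchy for $p$ has a subsequence converging weakly in $E$.
\end{definition}

\begin{remark}\label{rem:complete}
If $p$ is tauberian, so is every continuous seminorm $q\ge p$. Moreover, $E$ is then complete. Indeed, a Cauchy sequence in $E$ has a weakly convergent subsequence, and it converges to the same limit because continuous seminorms are weakly lower semicontinuous.
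\end{remark}

Let $E$ be a Fr\'echet space. For $z\in E''$, we set
\[p''(z)=\sup\{|z(f)|:p^*(f)\le 1\}\quad\text{and}\quad d_p(z)=\inf_{x\in E}p''(z-x).\]
The seminorm $p''$ extends $p$. Since the bounded subsets of $E'$ are equicontinuous, the seminorms $p''$ define the topology of $E''$. The complete space $E$ is closed in $E''$, and the seminorms $d_p$ define the quotient topology of $E''/E$. Hence $E''/E$ has a continuous norm if and only if some $d_p$ is a norm on $E''/E$.

\begin{prop}\label{prop:bidual}
A continuous seminorm $p$ on a Fr\'echet space $E$ is tauberian if and only if $d_p$ is a norm on $E''/E$.
\end{prop}
\begin{proof}
Assume that $d_p$ is a norm on $E''/E$, and let $(x_n)$ be bounded and Cauchy for $p$. The set $\{x_n:n\ge1\}$ is relatively $\sigma(E'',E')$-compact in $E''$. Each $\sigma(E'',E')$-cluster point $z$ of $(x_n)$ satisfies
\[p''(z-x_n)\le \sup_{m\ge n}p(x_m-x_n)\xrightarrow[n\to\infty]{}0,\]
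so that $z\in E$. Thus $\{x_n:n\ge 1\}$ is relatively weakly compact in $E$, and Theorem~\ref{thm:weak} yields a weakly convergent subsequence.

Conversely, assume that $p$ is tauberian, and let $z\in E''$ satisfy $d_p(z)=0$. The restriction of $z$ to $(E_p)'$ is a norm limit of elements of $\pi_p(E)$, so it is given by a vector $y\in E_p$. By the bipolar theorem, $z$ lies in the $\sigma(E'',E')$-closure of a bounded closed absolutely convex set $B\subset E$. Consider the closed convex set
\[D=\{x\in B:\pi_px=y\}.\]
Every sequence in $D$ is bounded and Cauchy for $p$, so $D$ is weakly compact by Theorem~\ref{thm:weak}.

Let $f\in E'$. The point $(y,z(f))$ belongs to the weak closure, and hence to the norm closure, of the convex subset $\{(\pi_px,f(x)):x\in B\}$ of $E_p\times\R$. We can therefore choose $x_n\in B$ with $\pi_px_n\to y$ and $f(x_n)\to z(f)$. A subsequence of $(x_n)$ converges weakly, and its limit $x$ satisfies $x\in D$ and $f(x)=z(f)$. We have shown that $z(f)\in f(D)$ for every $f\in E'$. As $D$ is convex and $\sigma(E'',E')$-compact, the Hahn--Banach theorem gives $z\in D\subset E$.
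\end{proof}

Tauberian operators between Banach spaces map bounded closed convex sets onto closed sets (see \cite{KW,NR}). The same observation lets us transfer the Bishop--Phelps theorem, as stated in the Introduction, from the spaces $E_q$ to $E$.

\begin{theorem}\label{thm:positive}
Let $E$ be a Fr\'echet space with a tauberian seminorm and let $C\subset E$ be non-empty, bounded, closed and convex. Then the functionals attaining their supremum on $C$ are dense in $E'$, and the support points of $C$ are dense in the boundary of $C$.
\end{theorem}
\begin{proof}
Let $p$ be tauberian and let $q\ge p$ be a continuous seminorm. The set $\pi_q(C)$ is closed in $E_q$. Indeed, if $x_n\in C$ and $\pi_qx_n\to y$, then a subsequence of $(x_n)$ converges weakly to some $x\in C$, and $\pi_qx=y$. By the Bishop--Phelps theorem, the functionals attaining their supremum on $C$ are norm dense in $(E_q)'$. The spaces $(E_q)'$, $q\ge p$, cover $E'$ and embed continuously into it, so the first assertion follows.

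Now let $x$ be a boundary point of $C$, let $q\ge p$ and let $\varepsilon>0$. Choose $y\notin C$ with $q(x-y)<\varepsilon$, and $f\in E'$ with $f(y)>\sigma_C(f)$. For $\delta>0$ small enough, the seminorm $r=q+\delta|f|$ satisfies $r(x-y)<\varepsilon$. Since $f\in (E_r)'$, we have $\pi_ry\notin\pi_r(C)$. The segment $[\pi_rx,\pi_ry]$ thus meets the boundary of the closed convex set $\pi_r(C)$. By the Bishop--Phelps theorem, there is $x'\in C$ such that $r(x-x')<\varepsilon$ and $\pi_rx'$ is a support point of $\pi_r(C)$. Then $x'$ is a support point of $C$ and $q(x-x')<\varepsilon$.
\end{proof}

\section{Existence of convex sets without support points}\label{sec:negative}

\subsection{Fr\'echet spaces}

We first show that a non-tauberian seminorm $p$ admits a Cauchy sequence whose tails stay away from every point of $E$ for a larger seminorm. The argument is the usual use of iterated limits in the study of non-weakly compact sets (compare \cite{James}).

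\begin{lemma}\label{lem:escape}
Let $E$ be a Fr\'echet space and $p$ a continuous seminorm on $E$ which is not tauberian. There exist a continuous seminorm $q\ge p$ and a bounded sequence $(x_n)$, Cauchy for $p$, with the following property: for every $x\in E$, there is $N\ge 1$ such that
\[q(x-v)\ge 1\quad\text{for all } v\in\conv\{x_n:n\ge N\}.\]
\end{lemma}
\begin{proof}
Let $(x_n)$ be bounded, Cauchy for $p$ and without weakly convergent subsequence. By Theorem~\ref{thm:weak}, there are indices $n_i$ and an equicontinuous sequence $(g_m)$ in $E'$ such that the limits
\[\alpha=\lim_m\lim_i g_m(x_{n_i})\quad\text{and}\quad \beta=\lim_i\lim_m g_m(x_{n_i})\]
exist and differ. No index $n$ occurs infinitely often among the $n_i$, since otherwise both limits would equal $\lim_mg_m(x_n)$. After passing to subsequences and renumbering, we may thus assume that $n_i=i$.

Let $g\in E'$ be a $\sigma(E',E)$-cluster point of $(g_m)$, so that $g(x_n)=\lim_mg_m(x_n)$ for every $n$. The functionals $h_m=\frac{3}{\alpha-\beta}(g_m-g)$ are equicontinuous and
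\[\lim_m\lim_nh_m(x_n)=3.\]
We let $q=\max(p,\sup_m|h_m|)$. Given $x\in E$, the sequence $(h_m(x))_m$ clusters at $0$, so there is $m$ with $h_m(x)<1$ and $\lim_nh_m(x_n)>2$. Choose $N$ such that $h_m(x_n)>2$ for $n\ge N$. Then $q(x-v)\ge h_m(v-x)>1$ for all $v\in\conv\{x_n:n\ge N\}$.
\end{proof}

Our set will be an infinite sum of convex sets $K_j$, where $K_j$ is small for the $j$th seminorm and large for the next one. This arrangement goes back to the construction of copies of $\omega$ by Bessaga and Pe{\l}czy\'nski \cite{BePe}. For each functional $f$ that is not constant on the sum, we will find a summand on which $f$ can approach its supremum only along the tails of a sequence given by Lemma~\ref{lem:escape}. The other summands will be too small to make up for this.

\begin{theorem}\label{thm:construction}
Let $E$ be a Fr\'echet space without tauberian seminorm, $B\subset E$ a non-empty bounded convex set and $U$ a neighbourhood of $0$. There exists a bounded closed convex set $C$ without proper support points such that
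\[B\subset C\subset B+U.\]
\end{theorem}
\begin{proof}
By repeated use of Lemma~\ref{lem:escape}, we choose an increasing sequence of seminorms $(p_j)_{j\ge1}$ defining the topology of $E$, with $\{p_1\le 1\}\subset U$, and sequences $(x^j_n)_{n\ge 1}$ such that the conclusion of the lemma holds for $p=p_j$, $q=p_{j+1}$ and $(x_n^j)_n$. This is possible because the conclusion remains valid when $q$ is enlarged.

Pick $c_j>0$ with $c_j\sup_np_j(x_n^j)\le 1$. The set $B\cup\{c_jx^j_n:j,n\ge 1\}$ is bounded. We denote by $A$ a positive multiple of its absolutely convex hull such that $p_1(A)\le 1/4$. The linear span of $A$ contains $B$ and all the vectors $x_n^j$.

We now define, by induction on $j$, numbers $R_j$ and bounded sequences $(u^j_n)_{n\ge 1}$. We let
\begin{equation}\label{eq:R}
R_j=p_{j+1}(B)+p_{j+1}(A)+\sum_{l<j}\sup_n p_{j+1}(u_n^l)+1
\end{equation}
and $u_n^j=(R_j+1)(x^j_{k_n}-x^j_{k_1})$, where the increasing sequence $(k_n)$, which depends on $j$, is chosen so that
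\begin{equation}\label{eq:cauchy}
p_j(u_m^j-u_n^j)\le 4^{-j}2^{-n}\quad\text{for } m\ge n\ge 1.
\end{equation}
In particular, $u_1^j=0$ and $p_j(u_n^j)\le 4^{-j}$ for all $n$. If we apply the property of $(x_n^j)_n$ to the point $x/(R_j+1)+x^j_{k_1}$, we see that for every $x\in E$ there is $N\ge 1$ such that
\begin{equation}\label{eq:far}
p_{j+1}(x-v)\ge R_j+1\quad\text{for all } v\in\conv\{u^j_n:n\ge N\}.
\end{equation}

Consider the sets
\[K_j=\conv\bigcup_{n\ge 1}\big(u_n^j+2^{-j}(1-2^{-n})A\big),\qquad C_0=\bigcup_{J\ge 1}(B+K_1+\cdots+K_J),\]
and let $C$ be the closure of $C_0$. We have
\begin{equation}\label{eq:K}
0\in K_j\subset \conv\{u_n^j:n\ge 1\}+2^{-j}A.
\end{equation}
Thus $C_0$ is an increasing union of convex sets, and $C$ is a closed convex set containing $B$. Each $K_j$ is bounded and $p_k(K_j)\le 4^{-j}+2^{-j}p_k(A)$ for $j\ge k$, so $C$ is bounded. Moreover, $\sum_jp_1(K_j)\le \frac13+\frac14<1$, whence $C\subset B+U$.

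Let $f\in E'$ be non-constant on $C$. We have to show that $f$ does not attain its supremum on $C$. Since $C$ lies in the closed linear span of $A$, the number $\alpha=\sigma_A(f)$ is positive. Choose $k$ with $p_k^*(f)<\infty$, and then $j\ge k$ with $2^{-j}p_k^*(f)\le\alpha/2$. This index $j$ is fixed from now on, and we write $u_n=u_n^j$. By \eqref{eq:cauchy}, the sequence $(f(u_n))$ has a limit $\ell$ and
\[|f(u_n)-\ell|\le p_k^*(f)\,4^{-j}2^{-n}\le 2^{-j-n-1}\alpha.\]
Put $s=\ell+2^{-j}\alpha$ and $\gamma_n=2^{-j-n-1}\alpha$. The supremum of $f$ on $u_n+2^{-j}(1-2^{-n})A$ is
\begin{equation}\label{eq:gap}
f(u_n)+2^{-j}(1-2^{-n})\alpha\le s-\gamma_n,
\end{equation}
and it tends to $s$ as $n\to\infty$. Hence $\sigma_{K_j}(f)=s$.

Suppose that $f(x)=\sigma_C(f)$ for some $x\in C$, and let $(y_i)$ be a sequence in $C_0$ converging to $x$. We write $y_i=b_i+\sum_lz_{i,l}$, where $b_i\in B$, $z_{i,l}\in K_l$ and $z_{i,l}=0$ for all but finitely many $l$. We also write $z_{i,j}$ as a finite convex combination
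\[z_{i,j}=\sum_nt_{i,n}\big(u_n+2^{-j}(1-2^{-n})a_{i,n}\big),\qquad a_{i,n}\in A.\]
Since $y_i-z_{i,j}+K_j\subset C_0$, we have $f(y_i)-f(z_{i,j})+s\le f(x)$. Together with \eqref{eq:gap}, this gives
\[\sum_nt_{i,n}\gamma_n\le s-f(z_{i,j})\le f(x)-f(y_i)\xrightarrow[i\to\infty]{}0.\]
Consequently,
\begin{equation}\label{eq:mass}
\lim_{i\to\infty}t_{i,n}=0\quad\text{for every } n\ge 1.
\end{equation}
On the other hand, $p_{j+1}(u^l_n)\le p_l(u_n^l)\le 4^{-l}$ for $l>j$. We deduce from \eqref{eq:K} and \eqref{eq:R} that
\begin{equation}\label{eq:near}
\begin{aligned}
p_{j+1}\Big(y_i-\sum_nt_{i,n}u_n\Big)&\le p_{j+1}(B)+\sum_{l\ge 1}2^{-l}p_{j+1}(A)\\
&\quad+\sum_{l<j}\sup_np_{j+1}(u_n^l)+\sum_{l>j}4^{-l}\le R_j.
\end{aligned}
\end{equation}

Let $N$ be given by \eqref{eq:far} for the point $x$, and let
\[v_i=\Big(\sum_{n<N}t_{i,n}\Big)u_N+\sum_{n\ge N}t_{i,n}u_n\in\conv\{u_n:n\ge N\}.\]
By \eqref{eq:mass}, the vectors $v_i-\sum_nt_{i,n}u_n=\sum_{n<N}t_{i,n}(u_N-u_n)$ tend to $0$ in $E$. Since $y_i\to x$, it follows from \eqref{eq:near} that $\limsup_ip_{j+1}(x-v_i)\le R_j$. This contradicts \eqref{eq:far}.
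\end{proof}

\subsection{Incomplete metrizable spaces}

For normed spaces, the existence of sets as in the next theorem is due to Fonf \cite{Fonf}. We give a proof covering all metrizable spaces. It relies on Grothendieck's device of placing a given compact set in the closed convex hull of a null sequence taken from a dense set.

\begin{theorem}\label{thm:incomplete}
Let $E$ be an incomplete metrizable locally convex space and $S$ a countable subset of $E$. There exists a bounded closed convex set $C\subset E$, with more than one point and without proper support points, such that for every $x\in S$ we have $\pm\delta x\in C$ for some $\delta>0$.
\end{theorem}
\begin{proof}
Let $(p_k)$ be an increasing sequence of seminorms defining the topology of the completion $\widehat E$. We identify $E'$ with the dual of $\widehat E$. Fix $y\in\widehat E\setminus E$, and choose $e_k\in E$ such that $b_k:=e_k-ky$ tends to $0$. Let $(d_k)$ be an enumeration of $S\cup\{e_k:k\ge1\}$, let $F_0$ be its linear span and let $F$ be the closure of $F_0$ in $\widehat E$. Since $e_k/k\to y$, we have $y\in F$ and $F_0\ne\{0\}$. The set
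\[G=\{a+ty:a\in F_0,\ t>0\}\]
is convex, dense in $F$ and disjoint from $E$.

Choose $\delta_k>0$ with $\delta_kd_k\to 0$, and arrange the vectors $\delta_kd_k$, $-\delta_kd_k$ and $b_k$ into one null sequence $(w_k)$ in $F$. Starting from $\rho_{k,0}=w_k$, we pick successively $g_{k,i}\in G$, $i\ge 1$, such that
\[\rho_{k,i}:=\rho_{k,i-1}-2^{-i}g_{k,i}\quad\text{satisfies}\quad p_{k+i}(\rho_{k,i})\le 4^{-k-i}.\]
Then $w_k=\sum_{i\ge 1}2^{-i}g_{k,i}$. Moreover, $g_{k,1}=2w_k-2\rho_{k,1}$ tends to $0$, and $p_{k+i-1}(g_{k,i})\le 5\cdot2^{-2k-i}$ for $i\ge 2$. The family $(g_{k,i})$ can thus be enumerated as a null sequence $(v_n)$. The convex set
\[K=\Big\{\sum_{n=1}^\infty t_nv_n: t_n\ge 0,\ \sum_{n=1}^\infty t_n\le 1\Big\}\subset F\]
is compact, being a continuous image of a closed subset of $[0,1]^{\N}$, and it contains every $w_k$.

We let $C=K\cap E$. This is a bounded closed convex subset of $E$ containing the vectors $\pm\delta_kd_k$. Each $v_n$ belongs to the closure of $C$ in $\widehat E$. Indeed, if $v_n=a+ty$ with $a\in F_0$ and $t>0$, then the points
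\[\frac{kv_n+tb_k}{k+t}=\frac{ka+te_k}{k+t}\]
lie in $K\cap E$ and converge to $v_n$ as $k\to\infty$.

Let $f\in E'$ be non-constant on $C$. Then $f(d_k)\ne 0$ for some $k$, so $\sigma_K(f)>0$ and $f(v_n)>0$ for some $n$. As $f(v_n)\to0$, the number $s=\sup_nf(v_n)$ is attained on a finite non-empty set $I$ of indices. We have $\sigma_C(f)=\sigma_K(f)=s$, and
\[\{x\in K:f(x)=s\}=\conv\{v_n:n\in I\}\subset G.\]
Since $G\cap E=\emptyset$, the functional $f$ does not attain its supremum on $C$.
\end{proof}

\subsection{The characterization}

Recall that $f\in E'$ is a subgradient of a convex function $\varphi:E\to\R\cup\{+\infty\}$ at a point $x_0$ of $\dom\varphi=\{\varphi<\infty\}$ if $f-\varphi$ attains its maximum at $x_0$. Br{\o}ndsted and Rockafellar \cite{BR} proved that lower semicontinuous convex functions with non-empty domain have subgradients on Banach spaces, and that this can fail on Fr\'echet spaces. We can now state our main result.

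\begin{theorem}\label{thm:main}
For a metrizable locally convex space $E$, the following are equivalent:
\begin{enumerate}[\upshape (1)]
\item $E$ is complete and $E''/E$ has a continuous norm;
\item $E$ has a tauberian seminorm;
\item for every non-empty bounded closed convex set $C\subset E$, the functionals attaining their supremum on $C$ are dense in $E'$ and the support points of $C$ are dense in its boundary;
\item every bounded closed convex subset of $E$ with more than one point has a proper support point;
\item every lower semicontinuous convex function $\varphi:E\to\R\cup\{+\infty\}$ with non-empty bounded domain has a subgradient at some point.
\end{enumerate}
\end{theorem}
\begin{proof}
The equivalence $(1)\Leftrightarrow(2)$ follows from Remark~\ref{rem:complete} and Proposition~\ref{prop:bidual}, and $(2)\Rightarrow(3)$ is Theorem~\ref{thm:positive}.

$(3)\Rightarrow(4)$. If $C$ has more than one point, the functionals which are non-constant on $C$ form a non-empty open subset of $E'$. One of them attains its supremum on $C$.

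$(4)\Rightarrow(2)$. Assume that (2) fails. If $E$ is complete, we apply Theorem~\ref{thm:construction} to a non-trivial segment $B$. Otherwise we apply Theorem~\ref{thm:incomplete}. In both cases (4) fails.

$(2)\Rightarrow(5)$. The function $\varphi$ has a continuous affine minorant and a bounded domain, so $m=\inf\varphi$ is finite. The set
\[C=\{(x,t)\in E\times\R:\varphi(x)\le t\le m+1\}\]
is non-empty, bounded, closed and convex. If $p$ is tauberian on $E$, then $p(x)+|t|$ is tauberian on $E\times\R$. By Theorem~\ref{thm:positive}, the functional $(x,t)\mapsto -t$ is a strong limit of functionals attaining their supremum on $C$. After normalization, we obtain $f\in E'$ with $|f|\le 1/4$ on $\dom\varphi$ such that $f(x)-t$ attains its maximum on $C$, necessarily at a point $(x_0,\varphi(x_0))$. Thus $x_0$ maximizes $f-\varphi$ on $\{\varphi\le m+1\}$, and the maximum is at least $-m-\frac14$. Outside this set we have $f-\varphi\le -m-\frac34$. Hence $f$ is a subgradient of $\varphi$ at $x_0$.

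$(5)\Rightarrow(2)$. If $E$ has no tauberian seminorm, neither has $E\times\R$. By Theorem~\ref{thm:construction} or Theorem~\ref{thm:incomplete}, there is a bounded closed convex set $C\subset E\times\R$ without proper support points which contains $\{0\}\times[-\delta,\delta]$ for some $\delta>0$. Let $\varphi(x)=\inf\{t:(x,t)\in C\}$. Since $C$ is closed and its second coordinate stays in a compact interval, the infimum is attained when it is finite and $\varphi$ is lower semicontinuous. It is also convex, with non-empty bounded domain. If $f$ were a subgradient of $\varphi$ at $x_0$, the functional $f(x)-t$, which is not constant on $C$, would attain its supremum on $C$ at $(x_0,\varphi(x_0))$. This is impossible.
\end{proof}

Klee's question was phrased in terms of support points rather than proper ones. In this form, its answer reads as follows. A set is called total if its linear span is dense.

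\begin{cor}\label{cor:klee}
Let $E\ne\{0\}$ be a metrizable locally convex space.
\begin{enumerate}[\upshape (1)]
\item If $E$ is complete, it contains a non-empty bounded closed convex set without support points if and only if it has a total bounded subset and $E''/E$ has no continuous norm.
\item If $E$ is separable, it contains such a set if and only if it is incomplete or $E''/E$ has no continuous norm.
\end{enumerate}
\end{cor}
\begin{proof}
A non-empty set without support points is total and has more than one point. The conditions are therefore necessary by Theorem~\ref{thm:main}. Conversely, for (1), we apply Theorem~\ref{thm:construction} to a total bounded absolutely convex set $B$. No non-zero functional is constant on $C\supset B$, so $C$ has no support point. For (2), the complete case follows from (1), because a separable metrizable space contains a total null sequence. In the incomplete case, we apply Theorem~\ref{thm:incomplete} to a dense countable set $S$ and conclude in the same way.
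\end{proof}

\begin{remark}
If $E$ is a Fr\'echet space, so is $E''/E$, and a Fr\'echet space has no continuous norm exactly when it contains a copy of $\omega$ \cite{BePe}. The Bishop--Phelps theorem thus fails for bounded subsets of $E$ if and only if $\omega$ embeds into $E''/E$.
\end{remark}

\section{Some examples}\label{sec:examples}

We say that a space has the \emph{support property} if it satisfies the equivalent conditions of Theorem~\ref{thm:main}. In each of the following classes we test condition (2).

\subsection{Quojections}\label{sec:quo}

A Fr\'echet space $E$ is a quojection if its topology is defined by an increasing sequence of seminorms $(p_k)$ such that every map $\pi_{p_k}:E\to E_{p_k}$ is onto. Countable products of Banach spaces are the basic examples.

\begin{theorem}
A quojection $E$, with $(p_k)$ as above, has the support property if and only if $\ker p_k$ is reflexive for some $k$.
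\end{theorem}
\begin{proof}
If $E$ has a tauberian seminorm, then some $p_k$ is tauberian. Every bounded sequence in the closed subspace $\ker p_k$ then has a weakly convergent subsequence, so $\ker p_k$ is reflexive.

Conversely, assume that $\ker p_k$ is reflexive, and let $(x_n)$ be bounded and Cauchy for $p_k$. Since $\pi_{p_k}$ is open, there is a convergent sequence $(y_n)$ in $E$ with $\pi_{p_k}y_n=\pi_{p_k}x_n$. The sequence $(x_n-y_n)$ is bounded in $\ker p_k$ and has a weakly convergent subsequence. The same is then true of $(x_n)$.
\end{proof}

In particular, a product $\prod_nX_n$ of Banach spaces has the support property if and only if all but finitely many $X_n$ are reflexive. As the product of the unit balls is a total bounded set, we recover Peck's theorem from Corollary~\ref{cor:klee}.

\subsection{K\"othe sequence spaces}\label{sec:kothe}

Let $A=(a_{k,i})_{k,i\ge 1}$ satisfy $0\le a_{k,i}\le a_{k+1,i}$ and $\sup_ka_{k,i}>0$. For $1\le r\le\infty$, the space $\lambda^r(A)$ consists of the sequences $x$ such that
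\[p_k(x):=\|(a_{k,i}x_i)_i\|_r<\infty\quad\text{for all } k,\]
and $c_0(A)$ is the closure of the finitely supported sequences in $\lambda^\infty(A)$. For $1<r<\infty$, the space $\lambda^r(A)$ is reflexive and so has the support property. The remaining cases are settled by the next result.

\begin{theorem}\label{thm:kothe}
Let $E$ be $\lambda^1(A)$, $\lambda^\infty(A)$ or $c_0(A)$. Then $E$ fails the support property if and only if, for every $k$, there exist $m$ and an infinite set $J\subset\N$ such that $a_{m,i}>0$ for $i\in J$ and
\begin{equation}\label{eq:kothe}
\sup_{i\in J}\frac{a_{l,i}}{a_{m,i}}<\infty\ \text{ for all } l,\qquad \lim_{i\to\infty,\ i\in J}\frac{a_{k,i}}{a_{m,i}}=0.
\end{equation}
\end{theorem}
\begin{proof}
We fix $k$ and show that $p_k$ fails to be tauberian if and only if such $m$ and $J$ exist.

Assume that they exist. Choose $i_1<i_2<\cdots$ in $J$ with $a_{k,i_n}\le 2^{-n}a_{m,i_n}$, and let $y_n=e_{i_n}/a_{m,i_n}$, where $(e_i)$ denotes the unit vectors. Then $p_k(y_n)\le 2^{-n}$. By \eqref{eq:kothe}, the sequence $(y_n)$ is equivalent to the usual basis of $\ell^1$ if $E=\lambda^1(A)$, and to that of $c_0$ otherwise. We take $x_n=y_n$ in the first case and $x_n=y_1+\cdots+y_n$ in the second. The sequence $(x_n)$ is bounded and Cauchy for $p_k$, but it has no weakly convergent subsequence.

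Assume now that they do not exist, and let $(x_n)$ be bounded and Cauchy for $p_k$. Passing to a subsequence, we may suppose that $(x_n)$ converges coordinatewise. It suffices to show that it is then a Cauchy sequence in $E$. Choose $M_l>0$ with $p_l(x_n-x_{n'})\le M_l$ for all $n,n'$, and let
\[w_i=\sum_{l\ge 1}\frac{a_{l,i}}{2^lM_l}\in\ ]0,\infty].\]
With the convention $0\cdot\infty=0$, each difference $x=x_n-x_{n'}$ satisfies $\|(w_ix_i)_i\|\le 1$, where the norm is that of $\ell^1$ or $\ell^\infty$ according to the case.

Fix $m\ge1$ and $\varepsilon>0$, and let $J=\{i:a_{m,i}>\varepsilon w_i\}$. For $i\in J$ and $l\ge 1$, we have $a_{m,i}>0$ and $a_{l,i}\le 2^lM_l\,a_{m,i}/\varepsilon$. By assumption, $a_{k,i}/a_{m,i}$ cannot tend to $0$ along an infinite subset of $J$. Hence there are $\delta>0$ and a finite set $F\subset J$ with $a_{k,i}\ge\delta a_{m,i}$ for $i\in J\setminus F$. Splitting the indices into $\N\setminus J$, $J\setminus F$ and $F$, we get for $x=x_n-x_{n'}$
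\[p_m(x)\le\varepsilon+\frac{p_k(x)}{\delta}+\sum_{i\in F}a_{m,i}|x_i|.\]
The last two terms tend to $0$ as $n,n'\to\infty$, which ends the proof.
\end{proof}

\begin{example}
We index the coordinates by $\N\times\N$ and consider the matrix of the classical non-distinguished space of K\"othe and Grothendieck:
\[a_{k,(i,j)}=j\ \text{ if } i\le k,\qquad a_{k,(i,j)}=1\ \text{ if } i>k.\]
Condition \eqref{eq:kothe} holds with $m=k+1$ and $J=\{k+1\}\times\N$. By Corollary~\ref{cor:klee}, the separable spaces $\lambda^1(A)$ and $c_0(A)$ contain non-empty bounded closed convex sets without support points, although $p_1$ is a norm on them.

On the other hand, let $a_{k,(i,j)}=i^k$. The first condition in \eqref{eq:kothe} forces $i$ to be bounded on $J$, and the second one then fails. In this case $\lambda^1(A)$ and $c_0(A)$ have the support property, although they are neither normable nor reflexive.
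\end{example}

\subsection{Spaces of differentiable functions}\label{sec:functions}

Interpolation inequalities provide a convenient source of tauberian seminorms.

\begin{prop}
Let $p$ be a continuous seminorm on a Fr\'echet space $E$. Assume that for every continuous seminorm $q$ there is a continuous seminorm $r$ such that, for every $\varepsilon>0$, we have $q\le c_\varepsilon p+\varepsilon r$ for some $c_\varepsilon>0$. Then $E$ has the support property.
\end{prop}
\begin{proof}
A bounded sequence which is Cauchy for $p$ is Cauchy for every $q$, so it converges. Hence $p$ is tauberian.
\end{proof}

This applies to every Fr\'echet space with property (DN) (see \cite[Chapter 29]{MV}). By the Landau--Kolmogorov inequalities, it applies in particular to the space of smooth functions on $\R$ whose derivatives are all bounded, and to the space of those whose derivatives are all integrable.

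Finally, for $m\in\{0,1,\dots,\infty\}$, we endow $C^m(\R)\cap L^1(\R)$ with the norms
\[p_k(f)=\|f\|_1+\max_{0\le l\le\min(k,m)}\ \sup_{|t|\le k}|f^{(l)}(t)|.\]

\begin{theorem}
The Fr\'echet space $C^m(\R)\cap L^1(\R)$ has the support property if and only if $m=\infty$.
\end{theorem}
\begin{proof}
Let $m=\infty$. By Ascoli's theorem, a bounded sequence has a subsequence converging in $C^\infty(\R)$. If the sequence is also Cauchy in $L^1(\R)$, this subsequence converges in $C^\infty(\R)\cap L^1(\R)$. Thus $\|\cdot\|_1$ is tauberian.

Let $m<\infty$ and $k\ge 1$. Choose a smooth function $\psi$ with compact support in $]-1,1[$ such that $\psi^{(m)}(0)=1$, and put $f_n(t)=n^{-m}\psi(n(t-k-1))$. The sequence $(f_n)$ is bounded, and $p_k(f_n)=\|f_n\|_1\to 0$. As $p_k$ is a norm, a weakly convergent subsequence could only converge to $0$. This is excluded by $f_n^{(m)}(k+1)=1$. Hence no $p_k$ is tauberian.
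\end{proof}

\end{document}
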